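# The limit problem for power variations of stationary stable random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an ergodic stationary symmetric $\beta$-stable field on $\mathbb Z^d$, $0<\beta<2$. We show that partial sums of $f(X_j)$ split into an explicit infinitely divisible term and an asymptotically independent Gaussian term. This holds for every square-integrable $f$ and for $f(x)=|x|^p$, $0<p<\beta$. No mixing rate, moving average structure or smoothness of $f$ is assumed. For power variations of an arbitrary stationary symmetric stable field we deduce a necessary and sufficient condition for weak convergence under regular normings, and the exact boundary between short and long memory. We also obtain the second-order limit theory for fractional stable fields left open by Basse-O'Connor, Pilipauskaitė and Podolskij.

## 1. Introduction

### 1.1 Previous work

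Basse-O'Connor, Pilipauskaitė and Podolskij [BPP, Theorem 3.1(ii)] proved a law of large numbers for power variations of fractional stable fields. They left the associated weak limit theory open, because the martingale methods used on the line do not easily extend to fields.

This is a case of a general question: what replaces the Breuer–Major and Dobrushin–Major–Taqqu theorems when a Gaussian field is replaced by a stable one? The best results known to me give sufficient conditions for moving averages or mixed moving averages with $d=1$.

* Central limit theorems are due to Hsing [Hs], Pipiras and Taqqu [PT], and Pipiras, Taqqu and Abry [PTA]. Rates for smooth $f$ are in [BPT].
* Stable and critical limits for causal kernels with regularly varying decay are due to Surgailis [Su] and others; see [LXX, XXY]. High-frequency versions are in [BLP, BHP].
* Stojanovic and Samorodnitsky [SS] treat $\sum|X_j|^p$ for processes generated by dissipative flows. For $p<\beta/2$ they obtain Gaussian finite-dimensional limits when $\sum\rho(j)<\infty$, with $\rho$ defined below. For $\beta/2<p<\beta$ they obtain stable limits when $p>1$ and the kernel decays at a high polynomial rate. They conjecture that their condition for $p<\beta/2$ is nearly sharp. They defer conservative flows to an announced companion paper, which I have not seen.

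We remove the structural assumptions altogether and obtain conditions that are both necessary and sufficient.

### 1.2 Setting

Let $\nu(dy)=\frac\beta2|y|^{-1-\beta}dy$, so that $\nu(|y|>r)=r^{-\beta}$. Let $(E,m)$ be a $\sigma$-finite measure space and $\eta$ a Poisson process with intensity $\mu=m\otimes\nu$. Given functions $\theta_j$, $j\in\mathbb Z^d$, with $\int|\theta_j|^\beta dm=1$, put
$$u_j(s,y)=y\theta_j(s),\qquad X_j=\lim_{\varepsilon\downarrow0}\int u_j1_{\{|u_j|>\varepsilon\}}\,d\eta .$$
Then $\mathbb E e^{i\sum t_jX_j}=\exp(-c_\beta\|\sum t_j\theta_j\|_\beta^\beta)$. Up to a constant factor, every nonzero stationary symmetric $\beta$-stable field has this form in law [ST]. A *stationary field* always means such a field.

For $G\ge0$ depending on finitely many coordinates, with $G(0)=0$, we have
$$\int G(\lambda u)\,d\mu=\lambda^\beta\int G(u)\,d\mu,\qquad\lambda>0. \tag{1}$$
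For a stationary field these integrals are also shift invariant, by uniqueness of Lévy measures. Define
$$\chi_{ij}=\int(|\theta_i|\wedge|\theta_j|)^\beta dm=\mu(|u_i|>1,|u_j|>1),\qquad \rho_{ij}=\int|\theta_i\theta_j|^{\beta/2}dm,$$
and write $\chi(j)=\chi_{0j}$, $\rho(j)=\rho_{0j}$. Thus $\chi$ is the tail dependence coefficient. Clearly $\chi\le\rho$, and Cauchy–Schwarz gives $\rho^2\le2\chi$.

Let $I(k)=\int k\,d(\eta-\mu)$, defined when $\int k^2\wedge|k|\,d\mu<\infty$. Let $[k]$ be the least $b$ such that
$$\int|k|\,(|k|\wedge b)\,d\mu\le b^2,$$
the infimum being taken over $b>0$. This functional is monotone and homogeneous. By Marcus and Rosiński [MR],
$$\mathbb E|I(k)|\asymp[k]\quad\text{with absolute constants.} \tag{2}$$

The nonzero values of $u_j$ at the points of $\eta$ form a Poisson process $\eta_j$ with intensity $\nu$, and $X_j$ is a function of $\eta_j$. Call $f$ *admissible* if
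$$f(X_j)-\mathbb Ef(X_j)=I(F(u_j))+r(\eta_j),\qquad F(x):=\mathbb Ef(X_0+x)-\mathbb Ef(X_0),$$
where $r(\eta_j)\in L^2$ lies in the Poisson chaoses of order at least two. Section 2 shows that every $f$ with $\mathbb Ef(X_0)^2<\infty$ is admissible, and so is $|x|^p$ for $0<p<\beta$.

Put $\Lambda_n=\{1,\dots,n\}^d$ and $N=n^d$. With all sums over $j\in\Lambda_n$, define
$$S_n=\sum\big(f(X_j)-\mathbb Ef(X_j)\big),\qquad h_n=\sum F(u_j),\qquad M_n=\sum1_{\{|u_j|>1\}}.$$
Then $S_n=L_n+R_n$, where $L_n=I(h_n)$ is infinitely divisible and $R_n=\sum r(\eta_j)$. Set $\tau_n=\sqrt{\pi/2}\;\mathbb E|R_n|$. Let $Z$ be standard normal and independent of $\eta$, and let $d_W$ be the $1$-Wasserstein distance.

### 1.3 Results

**Theorem 1 (universal decomposition).** Let $f$ be admissible. The stationary field may depend on $n$. Suppose that $b_n\ge[M_n]$ and $b_n=o(N)$. For a fixed ergodic field one may always take $b_n=[M_n]$. Then:

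(a) $\|R_n\|_2\le6\|r\|_2\,b_n$.

(b) $d_W(S_n,\;L_n+\tau_nZ)=o(b_n+[h_n])$.

(c) If $\lim_{K\to\infty}\limsup_n b_n^{-1}\int M_n1_{\{M_n>Kb_n\}}d\mu=0$, then $\tau_n^2=\mathbb ER_n^2+o(b_n^2)$.

(d) If $\chi(j)\to0$ as $|j|\to\infty$, uniformly in $n$, and $b_n^2/N\to\infty$, then $\mathbb E|R_n|=o(b_n)$.

The proof of (a)–(c) also applies to a finite sum of such statistics formed from jointly stationary fields. The index $j$ then runs over pairs (site, field), $M_n$ counts such pairs, and $\|r\|_2$ is the largest of the remainder norms.

For a finite measure $\kappa$ on $[0,\infty)$, let $\mathrm{ID}(\kappa)$ be the law with characteristic function
$$\exp\int\frac{e^{itx}-1-itx}{x^2\wedge x}\,\kappa(dx),$$
where the integrand equals $-t^2/2$ at $x=0$. Call a positive sequence $(c_n)$ a *regular norming* if, for some $\zeta\in(0,1)$,
$$c_{ln}\le C_1l^{d\zeta}c_n\quad\text{for all integers }l,n\ge1. \tag{3}$$
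This includes every sequence that is regularly varying in $N$ with index less than $1$.

**Theorem 2 (the limit problem).** Fix a stationary field and $0<p<\beta$. Let $f(x)=|x|^p$ and $V_n=\sum_{j\in\Lambda_n}|X_j|^p$.

(a) If $X$ is ergodic, then $\mathbb E|S_n|\asymp[h_n]$ and $d_W(S_n,L_n+\tau_nZ)=o(\mathbb E|S_n|)$. If $X$ is mixing and $\mathbb E|S_n|/\sqrt N\to\infty$, then $\mathbb E|S_n-L_n|=o(\mathbb E|S_n|)$.

(b) Let $X$ be arbitrary and $(c_n)$ a regular norming. Then $(V_n-a_n)/c_n$ is tight for some constants $a_n$ if and only if $[h_n]=O(c_n)$. It converges in law for some $a_n$ if and only if the measures
$$\kappa_n(dx)=c_n^{-2}\,\mathbb ER_n^2\;\delta_0(dx)+(x^2\wedge x)\,\mu(h_n/c_n\in dx)$$
converge weakly to a finite measure $\kappa$. In that case $S_n/c_n\Rightarrow\mathrm{ID}(\kappa)$.

So under a regular norming every limit is infinitely divisible without negative jumps, and the higher chaoses can contribute only a Gaussian component. In the Gaussian theory, by contrast, the second chaos produces the Rosenblatt law. Section 9 shows that limits which are neither Gaussian nor stable do occur.

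For $1<\gamma<2$, let $Z_\gamma$ be the centred stable variable with Lévy measure $\gamma x^{-1-\gamma}dx$ on $(0,\infty)$. Put $Z_2=Z$.

**Theorem 3 (the exact short-memory boundary).** Fix a stationary field.

(a) In each row below, $(V_n-a_n)/c_n$ is tight for some $a_n$ if and only if $A_p<\infty$. In that case $S_n/c_n$ has the stated limit.

| Power | $c_n$ | $A_p$ | Limit |
|---|---|---|---|
| $0<p<\beta/2$ | $\sqrt N$ | $\sum_j\chi(j)$ | nondegenerate normal |
| $p=\beta/2$ | $\sqrt{N\log(eN)}$ | $\sum_j\rho(j)$ | $\sqrt{A_p}\,Z$ |
| $\beta/2<p<\beta$ | $N^{p/\beta}$ | $\int\lvert\theta_0\rvert^p\big(\sum_j\lvert\theta_j\rvert^p\big)^{\beta/p-1}dm$ | $A_p^{p/\beta}Z_{\beta/p}$ |

(b) If $\sum\chi(j)<\infty$ and $\mathbb E|f(X_0)|^{2+\varepsilon}<\infty$ for some $\varepsilon>0$, then
$$S_n/\sqrt N\Rightarrow\sigma(f)Z,\qquad \sigma^2(f)=\sum_j\operatorname{Cov}(f(X_0),f(X_j)).$$

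(c) This central limit theorem holds for all $f$ with $\mathbb Ef(X_0)^2<\infty$ if and only if $\sum\rho(j)<\infty$.

For example, take a linear process whose coefficients have decreasing rearrangement $c_k^*$. The criterion is $\sum k(c_k^*)^\beta<\infty$ for $p<\beta/2$, and $\sum(c_k^*)^p<\infty$ for $p\ge\beta/2$. If $(c_k^*)^\beta\sim k^{-2}(\log k)^{-a}$ and $p<\beta/2$, the central limit theorem holds exactly when $a>1$, whereas $\sum\rho(j)<\infty$ requires $a>2$. This confirms the critical decay exponent conjectured in [SS] and locates the boundary exactly.

Moreover, $A_p<\infty$ forces $\sum_j|\theta_j|^\beta<\infty$ almost everywhere, which is Rosiński's criterion for dissipativity [Ro]. Hence any nontrivial conservative component causes long memory for every $p<\beta$.

We turn to the model of [BPP]. Let $\Delta_r$ denote the rectangular increment over a cube of side $r$, and let $\mathcal X$ be a field with
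$$\Delta_r\mathcal X(t)=\int\Delta_rg(t-s)\,\Xi(ds),$$
where $\Xi$ is a symmetric $\beta$-stable random measure on $\mathbb R^d$ with Lebesgue control measure. Assume:

* $g=f_0g_0$, where $g_0(s)=\|s\|^{d\alpha}$, $f_0\in C^d(\mathbb R^d)$, $f_0(0)=1$ and $H=\alpha+1/\beta\in(0,1)$.
* Outside a ball, $|\partial^dg|=|\partial_1\cdots\partial_dg|$ is dominated by a radially nonincreasing $L^\beta$ function.
* $d\alpha\notin\{0,2,4,\dots\}$. Otherwise $\Delta_1g_0=0$ and the first-order limit vanishes.

Put
$$k=\frac{\Delta_1g_0}{\|\Delta_1g_0\|_\beta},\quad k^0=\frac{\partial^dg_0}{\|\Delta_1g_0\|_\beta},\quad q=\frac1{1-\alpha},\quad\gamma=\frac\beta{p\vee q}=\min\Big\{\frac\beta p,\;1+\beta(1-H)\Big\}.$$
Let $v=\mathrm{Leb}\{|k^0|>1\}$ and $m_p=\mathbb E|X_0|^p$. With $F$ corresponding to $|x|^p$, define
$$a=\begin{cases}\big(\int F(k^0(x))\,dx\big)^\gamma,&p<q,\\ v^\gamma,&p=q,\\ \int_{[0,1)^d}\big(\sum_j|k(j-s)|^p\big)^\gamma ds,&p>q.\end{cases}$$

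**Theorem 4 (fractional fields).** Let $0<p<\beta$ and $\mathcal V_n=\sum_{i\in\{0,\dots,n-1\}^d}|\Delta_{1/n}\mathcal X(i/n)|^p$. Then
$$\frac{Nm_p}{c_n}\Big(\frac{\mathcal V_n}{\mathbb E\mathcal V_n}-1\Big)$$
converges in law, with the following normings and limits.

| Regime | $c_n$ if $p\ne q$ | $c_n$ if $p=q$ | Limit |
|---|---|---|---|
| $\gamma>2$ | $\sqrt N$ | $\sqrt N$ | $\sigma Z$ |
| $\gamma=2$ | $(aN\log N)^{1/2}$ | $(aN\log^3N/12)^{1/2}$ | $Z$ |
| $\gamma<2$ | $(aN)^{1/\gamma}$ | $\gamma^{-1}(aN)^{1/\gamma}\log N$ | $Z_\gamma$ |

Here $\sigma=\sigma(|\cdot|^p)>0$ is computed for $\theta_j(s)=k(j-s)$.

Corollary 9 gives the limit law of the Hurst estimator. We do not treat tightness in path space. For normings that violate (3), we claim only Theorem 1 and Theorem 2(a).

**Method.** The term $L_n$ is the Poisson analogue of Surgailis's approximation for linear processes [Su]. The main new point is that the scaling (1) lets the single count $M_n$ control all higher chaoses. It bounds the Hilbert–Schmidt norm of $(\rho_{ij})$, and together with stationarity it makes a related operator norm of smaller order. The first fact bounds $R_n$ and the second makes it Gaussian.

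## 2. Preliminaries

Write $D_xY=Y(\eta+\delta_x)-Y(\eta)$. We use three facts about square-integrable Poisson functionals [LP, Chapter 18].

* **Chaos expansion.** $Y=\mathbb EY+\sum_{l\ge1}I_l(a_l)$, where $a_l=\mathbb ED^lY/l!$. Different orders are orthogonal, and $\mathbb EI_l(a)I_l(a')=l!\langle a,a'\rangle$ for symmetric kernels.
* **Poincaré inequality.** $\operatorname{Var}Y\le\mathbb E\int(D_xY)^2\mu(dx)$.
* **Density.** The variables $e^{-\int\psi\,d\eta}$, with $\psi\ge0$ bounded and supported on a set of finite measure, span a dense subspace of $L^2$.

The first fact shows that square-integrable functions are admissible.

For $0<p<\beta$ we have $|x|^p=c_p\int_0^\infty(1-\cos tx)t^{-1-p}dt$. Hence
$$F(x)=c_p\int_0^\infty(1-\cos tx)e^{-c_\beta t^\beta}t^{-1-p}dt. \tag{4}$$
It follows that $F$ is even, $\sqrt F$ is subadditive, and
$$F(x)\asymp x^2\wedge|x|^p,\qquad F(2x)\le4F(x),\qquad F(x)/|x|^p\uparrow1\ \text{ as }|x|\uparrow\infty. \tag{5}$$
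In particular, $F\in L^1(\nu)$ and $M_n\le h_n/F(1)$.

The $l$th chaos of $e^{itX_0}$ has squared norm $e^{-z}z^l/l!$, where $z=2c_\beta t^\beta$. So the part of $\cos tX_0$ of order at least two has norm $O(1\wedge t^\beta)$, which is integrable against $t^{-1-p}dt$. Restrict the integral for $|x|^p$ to $t>\delta$ and let $\delta\downarrow0$. The functions converge in $L^1(\mathbb P)$, their first kernels in $L^1(\nu)$, and their remainders in $L^2$. Thus $|x|^p$ is admissible.

Let $A$ be invariant under $y\mapsto-y$, with $\mu(A^c)<\infty$. Let $X^A$ be built from the points of $\eta$ in $A$, and let $\varphi_j$ be the characteristic function of $X_j^A$. The Lévy–Khintchine formula gives
$$\mathbb Ee^{i(sX_i^A\pm tX_j^A)}=\varphi_i(s)\varphi_j(t)e^{P\mp Q},$$
where
$$P=\int_A(1-\cos su_i)(1-\cos tu_j)\,d\mu,\qquad Q=\int_A\sin su_i\,\sin tu_j\,d\mu.$$
Therefore
$$\operatorname{Cov}(\cos sX_i^A,\cos tX_j^A)=\varphi_i(s)\varphi_j(t)(e^P\cosh Q-1). \tag{6}$$

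Take $A$ to be the whole space and $p<\beta/2$. Since $e^P\cosh Q-1\ge P$, integration gives
$$\operatorname{Cov}(|X_i|^p,|X_j|^p)\ge\int F(u_i)F(u_j)\,d\mu\ge F(1)^2\chi_{ij}. \tag{7}$$
Thus mixing implies $\chi(j)\to0$. By the mean ergodic theorem, ergodicity implies
$$[M_n]^2\le\int M_n^2d\mu=\sum_{i,j\in\Lambda_n}\chi_{ij}=o(N^2).$$
This proves the assertion about ergodic fields in Theorem 1.

## 3. The size of the higher chaoses

We drop the index $n$. Note that $b\ge[M]\ge1$, because $M$ is integer valued and $\int M\,d\mu\ge1$.

For $a,a'\in L^2(\nu)$, extended by zero at the origin, Cauchy–Schwarz in $y$ and scaling give
$$\int|a(u_i)a'(u_j)|\,d\mu\le\rho_{ij}\|a\|_2\|a'\|_2. \tag{8}$$
So the isometries $U_j:a\mapsto a(u_j)$ satisfy $\|U_i^*U_j\|\le\rho_{ij}$. A multiple integral with respect to $\eta_j$ with kernel $a_l$ equals the multiple integral with respect to $\eta$ with kernel $U_j^{\otimes l}a_l$. Hence the $l$th chaoses of $\eta_i$ and $\eta_j$ have correlation at most $\rho_{ij}^l$, and
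$$|\mathbb E\,r(\eta_i)r'(\eta_j)|\le\rho_{ij}^2\|r\|_2\|r'\|_2 \tag{9}$$
whenever $r$ and $r'$ have order at least two. This is a chaos-by-chaos form of the maximal correlation bound of Chang and Chen [CC]; see also [PTA].

**Lemma 5.** If $b\ge[M]$, then $\sum_{i,j\in\Lambda}\rho_{ij}^2\le36b^2$.

*Proof.* Let $K=\lceil b\rceil\le2b$. For each $s\in E$, let $\theta'(s)$ retain the $K$ coordinates of $(\theta_j(s))_{j\in\Lambda}$ of largest modulus, with ties broken by index. Put $\theta''=\theta-\theta'$, and let $\rho'$ and $\rho''$ be the corresponding matrices. These are Gram matrices, and $0\preceq\rho\preceq2\rho'+2\rho''$. Hence
$$\|\rho\|_{HS}\le2\|\rho'\|_{HS}+2\|\rho''\|_{HS}.$$

The exceedance counts of $y\theta'$ and $y\theta''$ are $M\wedge K$ and $(M-K)_+$. Therefore
$$\|\rho'\|_{HS}^2\le2\sum_{i,j}\int(|\theta_i'|\wedge|\theta_j'|)^\beta dm=2\int(M\wedge K)^2d\mu\le4b^2,$$
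$$\|\rho''\|_{HS}\le\operatorname{tr}\rho''=\int(M-K)_+d\mu\le\int M1_{\{M>b\}}d\mu\le b.\qquad\square$$

Together with (9), this proves Theorem 1(a).

We also need the following consequence of stationarity. For $T\ge b$ and $i\in\Lambda$,
$$\int1_{\{|u_i|>1\}}(M\wedge T)\,d\mu\le27^d\,\frac{Tb}N. \tag{10}$$
To prove it, write $M_B$ for the count over a set $B$, and put $B_0=\Lambda-\Lambda$. Then $\Lambda\subset i+B_0\subset\Lambda^+$, where $\Lambda^+$ is a fixed union of $3^d$ translates of $\Lambda$. The left side of (10) is at most $\int1_{\{|u_i|>1\}}(M_{i+B_0}\wedge T)\,d\mu$, which does not depend on $i$. Averaging over $i\in\Lambda$ bounds it by
$$\frac1N\int M_{\Lambda^+}(M_{\Lambda^+}\wedge T)\,d\mu\le\frac{27^d}N\int M(M\wedge T)\,d\mu\le\frac{27^d}{N}Tb.$$
The first inequality uses that $M_{\Lambda^+}$ is at most $3^d$ times the largest of the $3^d$ translated counts.

## 4. A Gaussian factorization lemma

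Fix $C_0\ge1$. Let $(B_j)$ be a finite family of sets with $\mu(B_j)\le C_0$. Let $-1_{B_j}\le a_j\le0$ and $|w_j|\le C_0$. Put
$$\mathcal E_j=\prod_{x\in\eta}(1+a_j(x))=e^{\int a_jd\mu}\sum_{l\ge0}\frac{I_l(a_j^{\otimes l})}{l!}. \tag{11}$$
Let $Y$ be the projection of $\sum w_j\mathcal E_j$ on the chaoses of order at least two. Define
$$\mathbf e=(1_{B_j})_j,\qquad \bar M=|\mathbf e|^2,\qquad G=\int\mathbf e\mathbf e^\top d\mu,\qquad U=\int\bar M^2d\mu.$$
Suppose that $\bar M\le T$, and let $\|G\|$ be the operator norm. Row sums give $\|G\|\le C_0T$, and $G_{ij}\le C_0$ gives $\|G\|_{HS}^2\le C_0U$.

**Lemma 6.** We have $\mathbb EY^2\le C\|G\|_{HS}^2$. If $s\in\mathbb R$ and $\int k^2\wedge|k|\,d\mu\le C_0$, then
$$\Big|\mathbb Ee^{isY+iI(k)}-e^{-s^2\mathbb EY^2/2}\,\mathbb Ee^{iI(k)}\Big|\le C\Big(|s|\,\|G\|+s^2\sqrt{\|G\|TU}+|s|^3U\sqrt{\|G\|T}\Big).$$
Here $C$ depends only on $C_0$.

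*Proof.* We combine a martingale argument with the Poincaré inequality, in the spirit of [LPS]. Give the points of $\eta$ independent uniform time marks in $[0,1]$. Let $(\mathcal F_t)$ be the resulting filtration and $\tilde\eta$ the compensated measure. The martingale
$$\mathcal E_j(t)=\mathbb E[\mathcal E_j\mid\mathcal F_t]=e^{(1-t)\int a_jd\mu}\prod_{\text{mark of }x\,\le\, t}(1+a_j(x))$$
takes values in $[0,1]$ and satisfies $d\mathcal E_j(t)=\mathcal E_j(t-)\int a_j(x)\,\tilde\eta(dt,dx)$. Subtracting the first chaos gives
$$Y=\int_0^1\!\!\int\Gamma_t(x)\,\tilde\eta(dt,dx),\qquad\Gamma_t(x)=\sum_ja_j(x)\xi_j(t),$$
where $\xi_j(t)=w_j(\mathcal E_j(t-)-\mathbb E\mathcal E_j)$.

Fix $t$. The vector $\xi$ is centred, and adding a point $z$ changes $\xi_j$ by at most $C1_{B_j}(z)$. We derive three estimates from the Poincaré inequality.

*Linear forms.* For any deterministic vector $c$,
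$$\mathbb E|c\cdot\xi|^2\le C\sum_{i,j}|c_i||c_j|G_{ij}\le C\|G\|\,|c|^2. \tag{12}$$
Put $Q_t=\int\Gamma_t^2d\mu$. Then $\mathbb EQ_t\le C\int\mathbf e^\top G\mathbf e\,d\mu=C\|G\|_{HS}^2$. Since $\mathbb EY^2=\int_0^1\mathbb EQ_t\,dt$, the first assertion follows.

*The quadratic variation.* We have $Q_t=\xi^\top\tilde G\xi$, where $0\le\tilde G_{ij}=\int a_ia_jd\mu\le G_{ij}$. Thus
$$|D_zQ_t|\le C\sum_j1_{B_j}(z)|(\tilde G\xi)_j|+C\|G\|\bar M(z).$$
Applying (12) to the rows of $\tilde G$ gives $\mathbb E|\tilde G\xi|^2\le C\|G\|U$. Consequently
$$\operatorname{Var}Q_t\le C\|G\|\,\mathbb E|\tilde G\xi|^2+C\|G\|^2U\le C\|G\|^2U\le C\|G\|TU. \tag{13}$$

*Fourth moments.* Fix $x$ and put $\omega(z)=\mathbf e(x)\cdot\mathbf e(z)$. Then
$$|D_z\Gamma_t(x)|\le C\omega(z),\qquad\omega\le\bar M(x),\qquad\int\omega^2d\mu\le\|G\|\bar M(x).$$
Apply the Poincaré inequality to $\Gamma_t(x)$ and to its square. This gives
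$$\mathbb E\Gamma_t(x)^4\le C\Big(\int\omega^2d\mu\Big)^2+C\int\omega^4d\mu\le C\|G\|T\bar M(x)^2,$$
and hence
$$\mathbb E\int\Gamma_t^4d\mu\le C\|G\|TU. \tag{14}$$

*Conclusion.* Let $\mathcal Z_t=\exp\big(i\int_0^t\!\int(s\Gamma+k)\,d\tilde\eta\big)$ and $z(t)=\mathbb E\mathcal Z_t$. By Itô's formula, for almost every $t$,
$$z'(t)=\mathbb E\Big[\mathcal Z_t\int\big(e^{i(s\Gamma_t+k)}-1-i(s\Gamma_t+k)\big)d\mu\Big].$$
The local martingale in Itô's formula is bounded, since $\Gamma$ is bounded with support of finite measure and $\int k^2\wedge|k|\,d\mu<\infty$. The inner integrand equals
$$(e^{ik}-1-ik)-\tfrac12s^2\Gamma_t^2+is\Gamma_t(e^{ik}-1)+O\big(|s\Gamma_t|^3+s^2\Gamma_t^2|e^{ik}-1|\big).$$

We have $\int|e^{ik}-1|^2d\mu\le C$. The third term integrates to $is\,c\cdot\xi$, where $c_j=\int a_j(e^{ik}-1)d\mu$. Testing $c$ against unit vectors and using Cauchy–Schwarz gives $|c|^2\le C\|G\|$. By (12), this term has $L^2$ norm at most $C|s|\|G\|$.

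By Cauchy–Schwarz and (14), the expected integral of the error term is at most
$$C|s|^3U\sqrt{\|G\|T}+Cs^2\sqrt{\|G\|TU}.$$
Finally, (13) lets us replace $Q_t$ by its mean. With $\Psi=\int(e^{ik}-1-ik)d\mu$, we obtain
$$z'(t)=(\Psi-\tfrac12s^2\mathbb EQ_t)z(t)+\epsilon(t),$$
where $|\epsilon(t)|$ is at most the asserted bound. The coefficient of $z(t)$ has nonpositive real part, so solving the equation finishes the proof. $\square$

## 5. Proof of Theorem 1(b)–(d)

**Approximation.** Fix $\varepsilon>0$. By density there is a finite combination $\sum_{l=1}^{l_0}\lambda_le^{-\int\psi_ld\eta_0}$ within $\varepsilon$ of $r(\eta_0)$ in $L^2$. We may assume that all $\psi_l$ vanish on some interval $[-\delta,\delta]$. Let $r^\varepsilon$ be its projection on orders at least two, and put $R^\varepsilon=\sum_jr^\varepsilon(\eta_j)$. By (9) and Lemma 5,
$$\|R-R^\varepsilon\|_2\le6\varepsilon b. \tag{15}$$

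**Truncation.** Let $M^\delta=\sum_j1_{\{|u_j|>\delta\}}$. For $K\ge1$ put
$$A=\{M^\delta\le Kb\},\qquad Y=\mathbb E\big[R^\varepsilon\,\big|\,\eta|_A\big].$$
By (1), the event $\Omega_1=\{\eta(A^c)>0\}$ has probability at most $\delta^{-\beta}/K$. Off $\Omega_1$, the difference $R^\varepsilon-Y$ is a function of $\eta|_A$. Its conditional mean given $\eta|_A$ is zero, so
$$\mathbb E|R^\varepsilon-Y|1_{\Omega_1^c}\le\mathbb E|R^\varepsilon-Y|1_{\Omega_1}.$$
Therefore
$$\mathbb E|R^\varepsilon-Y|\le2\,\mathbb P(\Omega_1)^{1/2}\|R^\varepsilon\|_2\le C_\varepsilon K^{-1/2}b. \tag{16}$$

Conditioning on $\eta|_A$ restricts all kernels in (11) to $A$. Hence $Y$ has the form of Section 4, with indices $(j,l)$, bounded weights, and
$$a_{j,l}=(e^{-\psi_l(u_j)}-1)1_A,\qquad B_{j,l}=A\cap\{|u_j|>\delta\}.$$
For fixed $\varepsilon$ and $K$, (1) and the row-sum bound (10) give
$$T=O(b),\qquad U=O(b^2),\qquad\|G\|=O(b^2/N)=o(b).$$

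Apply Lemma 6 with $s/b$ in place of $s$. Its error tends to zero. In particular, $Y/b$ is asymptotically normal with its own variance. It is also bounded in $L^2$, so $\|Y\|_2=\sqrt{\pi/2}\,\mathbb E|Y|+o(b)$. By (15) and (16),
$$\limsup_n\big|\|Y\|_2-\tau_n\big|/b\le C\varepsilon+C_\varepsilon K^{-1/2}. \tag{17}$$
Let $K\to\infty$ and then $\varepsilon\to0$. Whenever $\int k_n^2\wedge|k_n|\,d\mu$ is bounded, we obtain
$$\mathbb Ee^{isR_n/b_n+iI(k_n)}-e^{-s^2\tau_n^2/(2b_n^2)}\,\mathbb Ee^{iI(k_n)}\to0. \tag{18}$$

**Proof of (b).** It suffices to argue along subsequences. If $[h_n]/b_n\to\infty$, the claim follows from (a).

If $[h_n]=O(b_n)$, apply (18) with $k_n=th_n/b_n$. Along a further subsequence, $(L_n,R_n)/b_n$ and $(L_n,\tau_nZ)/b_n$ have the same weak limit. Their second coordinates are bounded in $L^2$. For $1$-Lipschitz $\phi$, the functions $(x,y)\mapsto\phi(x+y)-\phi(x)$ are uniformly Lipschitz and bounded by $|y|$. The difference of their expectations under the two laws therefore tends to zero uniformly in $\phi$. The terms $\mathbb E\phi(L_n/b_n)$ cancel, which gives (b).

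**Proof of (c).** Write $a,a'$ for two of the untruncated functions $e^{-\psi_l(u_j)}-1$, and put $e_2(x)=e^x-1-x$. By (11), $\|R^\varepsilon-Y\|_2^2=\|R^\varepsilon\|_2^2-\|Y\|_2^2$ is a sum, with bounded coefficients, of the terms
$$e_2\Big(\int aa'd\mu\Big)-e_2\Big(\int_Aaa'd\mu\Big).$$
Since $e_2'(x)=O(x)$ on bounded intervals,
$$\|R^\varepsilon-Y\|_2^2\le C_\varepsilon\sum_{i,j}\chi_{ij}\,\mu(A^c,|u_i|>\delta,|u_j|>\delta)\le C_\varepsilon\|\chi\|_{HS}\int_{A^c}M^\delta d\mu.$$
By Lemma 5 and (1), this is at most $C_\varepsilon b\int M1_{\{M>Kb\}}d\mu$. Now (15) and (17) give (c).

**Proof of (d).** The entries of $G$ are bounded by $\delta^{-\beta}\chi_{ij}$ and sum to $U=O(b^2)$. For every $J\ge1$, Lemma 6 therefore gives
$$\mathbb EY^2\le C_{\varepsilon,K}\Big(J^dN+b^2\sup_{|j|>J}\chi(j)\Big).$$
So $\mathbb EY^2=o(b^2)$, and (17) gives (d). $\square$

## 6. Proof of Theorem 2

For (a), take $b_n=[M_n]\le[h_n]/F(1)$ in Theorem 1. Since $\mathbb E|L_n+\tau_nZ|\ge\mathbb E|L_n|$, parts (a) and (b) of that theorem, together with (2), give the first two claims. The ergodic theorem then yields $[h_n]=o(N)$. Theorem 1(d), with $b_n=[h_n]/F(1)$, gives the last claim.

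For (b), we must recover moment bounds from tightness alone. By (1) and (5),
$$\mu(h_n>4t)\le2^{-\beta}\mu(h_n>t). \tag{19}$$

**Lemma 7.** Let $A=\{h_n\le T\}$ satisfy $\mu(A^c)\le1/16$. Then $V^A=\sum_{j\in\Lambda_n}|X_j^A|^p$ satisfies
$$\operatorname{Var}V^A\le C_{p,\beta}\int_Ah_n^2\,d\mu.$$

*Proof.* We show that $\operatorname{Cov}(|X_i^A|^p,|X_j^A|^p)\le CD_{ij}$, where $D_{ij}=\int_AF(u_i)F(u_j)d\mu$.

For $s,t>0$ put $w=(|su_i|\wedge1)(|tu_j|\wedge1)$. In (6) we have $P\le4\int_Aw^2d\mu$ and $|Q|\le\int_Aw\,d\mu<\infty$. Let
$$B=A\cap\{|su_i|\le1,\ |tu_j|\le1\},\qquad B'=\{2u\in B\}\subset B.$$
By (1), $\int_{B'}w\,d\mu=2^{\beta-2}\int_Bw\,d\mu$, and the complement of $B'$ has measure at most $2^\beta(1+s^\beta+t^\beta)$. Since $\beta<2$,
$$Q^2\le C\Big(\int_{A\setminus B'}w\,d\mu\Big)^2\le C(1+s^\beta+t^\beta)\int_Aw^2d\mu.$$

Next, $|x\pm y|^\beta\ge(|x|^{\beta/2}-|y|^{\beta/2})^2$ implies
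$$\mathbb Ee^{i(sX_i^A\pm tX_j^A)}\le e^{2\mu(A^c)}e^{-c_\beta(1-\rho_{ij})(s^\beta+t^\beta)}.$$
Also $0\le e^P\cosh Q-1\le(P+Q^2)e^{P+|Q|}$. Thus the covariance (6) is at most
$$C(1+s^\beta+t^\beta)e^{-c_\beta(1-\rho_{ij})(s^\beta+t^\beta)}\int_Aw^2d\mu.$$

Integrate against $(st)^{-1-p}ds\,dt$. For each $c>0$,
$$\int_0^\infty(s^2x^2\wedge1)(1+s^\beta)e^{-cs^\beta}s^{-1-p}ds\le C(x^2\wedge|x|^p).$$
If $\rho_{ij}\le1/2$, this proves the claim.

If $\rho_{ij}>1/2$, the region $s,t\le1$ still contributes at most $CD_{ij}$. The remaining region contributes at most $C$, because (6) is bounded by $C(1\wedge s^\beta\wedge t^\beta)$. In this case $\chi_{ij}>1/8$, so $D_{ij}\ge F(1)^2/16$ and the constant is absorbed. $\square$

Now assume that $(V_n-a_n)/c_n$ is tight.

**Step 1: a truncated moment bound.** Put $J_n(t)=\int(h_n/t)^2\wedge1\,d\mu$. We claim that $J_n(c_n)$ is bounded.

Suppose it tends to infinity along a subsequence. Choose $t_n>c_n$ with $J_n(t_n)=1/8$. Since $J_n(t_n)\ge(c_n/t_n)^2J_n(c_n)$, we have $t_n/c_n\to\infty$. By (19) there is a fixed $K\ge1$ such that $A=\{h_n\le Kt_n\}$ satisfies $\mu(A^c)\le1/16$. Then
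$$t_n^2/16\le\int_Ah_n^2d\mu\le K^2t_n^2.$$

The law of $V^A$ is that of $V_n$ conditioned on $\{\eta(A^c)=0\}$, an event of probability at least $e^{-1/16}$. So $(V^A-a_n)/t_n\to0$ in probability. Its variance is bounded by Lemma 7. Hence it is bounded in $L^2$ and tends to zero in $L^{4/3}$. The variable $I(h_n1_A)/t_n$ is bounded in $L^4$, so
$$\mathbb E[V^AI(h_n1_A)]=o(t_n^2).$$

On the other hand, $\varphi_j(t)\ge e^{-c_\beta|t|^\beta}$, so comparison with (4) gives $\mathbb ED_xV^A\ge h_n(x)$ on $A$. By the chaos expansion,
$$\mathbb E[V^AI(h_n1_A)]=\int_Ah_n\,\mathbb EDV^A\,d\mu\ge t_n^2/16.$$
This contradiction proves the claim.

**Step 2: improving the tail.** Let $\omega(x)=\sup_n\mu(h_n>xc_n)$. Step 1 and (19) give $\omega(x)\le Cx^{-\beta/2}$ for $x\ge1$.

Partition $\Lambda_{ln}$ into $l^d$ translates of $\Lambda_n$. If $k$ of the corresponding sums of $F(u_j)$ exceed $t$, then $h_{ln}>kt$. By stationarity,
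$$l^d\mu(h_n>t)\le\sum_{k=1}^{l^d}\mu(h_{ln}>kt).$$
Take $t=C_1l^{d\zeta}c_n\ge c_{ln}$. This gives
$$\omega(C_1l^{d\zeta})\le l^{-d}\sum_{k=1}^{l^d}\omega(k).$$

Thus a bound $\omega(x)=O(x^{-a})$ with $0<a<1$ improves to $O(x^{-a/\zeta})$. After finitely many steps the exponent exceeds $1$; if it ever equals $1$, lower it slightly and continue. Then $\sum\omega(k)<\infty$, and one more application gives
$$\omega(x)=O(x^{-1/\zeta}). \tag{20}$$

**Step 3: conclusion.** Steps 1 and 2 give $[h_n]=O(c_n)$. Conversely, this bound implies tightness of $S_n/c_n$, by (2), (9) and Lemma 5.

Assume these equivalent conditions. By (3), $c_n=o(N)$. So Theorem 1 applies with $b_n=Cc_n$, and (20) verifies the hypothesis of part (c). Hence
$$d_W(S_n/c_n,\mathrm{ID}(\kappa_n))\to0.$$
The measures $\kappa_n$ have bounded mass, and they are tight by (20).

If $(V_n-a_n)/c_n$ converges, its limit is a translate of $\mathrm{ID}(\kappa)$ for every subsequential limit $\kappa$ of $\kappa_n$. Uniqueness in the Lévy–Khintchine formula shows that $\kappa_n$ converges. Conversely, if $\kappa_n\to\kappa$ weakly, the masses are bounded. So $[h_n]=O(c_n)$, and $S_n/c_n\Rightarrow\mathrm{ID}(\kappa)$. $\square$

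## 7. Proof of Theorem 3

We prove (b) in a form that covers triangular arrays.

**Proposition 8.** Let stationary fields $X^{(n)}$ converge to $X$ in finite-dimensional distributions. Suppose that $\chi^{(n)}(j)\le\bar\chi(j)$ for $\|j\|_\infty<n$, where $\sum\bar\chi(j)<\infty$. If $\mathbb E|f(X_0)|^{2+\varepsilon}<\infty$, then $S_n/\sqrt N\Rightarrow\sigma(f)Z$, and the series for $\sigma^2(f)$ converges absolutely.

The same proof applies to finite sums of statistics of jointly stationary fields, provided $\bar\chi$ also bounds the cross coefficients.

*Proof.* Put $F_l=F1_{\{2^l<|x|\le2^{l+1}\}}$ and $\|F\|_*=\sum_{l\in\mathbb Z}\|F_l\|_{L^2(\nu)}$. We first check that $\|F\|_*<\infty$.

The density $\phi$ of $X_0$ satisfies the standard bounds $\phi(z)\asymp(1+|z|)^{-1-\beta}$ and $|\phi'|\le C\phi$. Hence $|F(x)|\le C|x|$ for $|x|\le1$, which handles $l<0$. Also
$$\int_{|x|>1}\phi(z-x)\nu(dx)\le C(\phi*\phi)(z)\le C\phi(z).$$
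By Jensen's inequality, $\int_{|x|>1}|F|^{2+\varepsilon}d\nu<\infty$. Hölder's inequality then gives geometric decay of $\|F_l\|_2$ as $l\to\infty$.

The product $F_l(u_i)F_l(u_j)$ vanishes unless $1/2<|\theta_i/\theta_j|<2$. The proof of (8) therefore bounds the integral of its modulus by $2\chi_{ij}\|F_l\|_2^2$. Summing over $i,j$ and using the triangle inequality in $l$, we get
$$\Big\|\sum_{j\in\Lambda_n}|F(u_j)|\Big\|_{L^2(\mu)}\le C\sqrt N\,\|F\|_*. \tag{21}$$

We claim that, for every $\delta>0$,
$$\frac1N\int(|h_n|-\delta\sqrt N)_+^2d\mu\to0,\qquad\lim_{J\to\infty}\sup_n\frac1N\sum_{\substack{i,j\in\Lambda_n\\\|i-j\|_\infty>J}}\int|F(u_i)F(u_j)|\,d\mu=0. \tag{22}$$
Bounded functions supported in a compact subset of $\mathbb R\setminus\{0\}$ are dense for $\|\cdot\|_*$. By (21), domination and (1), it suffices to treat $F=1_{\{|x|>1\}}$. The second claim is then immediate.

For the first, suppose that $M_n>\delta\sqrt N\ge2(2J+1)^d$. Then at least half of the exceedances lie at distance greater than $J$ from any given site. Hence
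$$\int M_n^21_{\{M_n>\delta\sqrt N\}}d\mu\le2N\sum_{\|j\|_\infty>J}\bar\chi(j),$$
and (22) follows.

The first part of (22) is Lindeberg's condition for $L_n/\sqrt N$. Since $\int M_n^2d\mu=O(N)$, Theorem 1(b) and (c) apply with $b_n=C\sqrt N$. Thus $S_n/\sqrt N$ is asymptotically normal with variance
$$(\mathbb EL_n^2+\mathbb ER_n^2)/N=\operatorname{Var}S_n/N.$$

By (22), (9) and $\rho^2\le2\chi$, large lags contribute uniformly little to this variance, even in absolute value. Each fixed-lag covariance converges, because the marginals are fixed and $f$ can be approximated in $L^2$ by bounded continuous functions. This proves convergence to $\sigma^2(f)$ and absolute summability. $\square$

**Proof of (a) for $p<\beta/2$.** Sufficiency follows from Proposition 8, and (7) gives $\sigma^2>0$.

Conversely, tightness and Theorem 2 give $\int M_n(M_n\wedge C\sqrt N)\,d\mu\le CN$. Fix a finite set $B$. For all but $o(N)$ sites $i\in\Lambda_n$ we have $i+B\subset\Lambda_n$. For large $n$, each such site contributes at least $\sum_{j\in B}\chi(j)$ to the integral. Hence $\sum_{j\in B}\chi(j)\le C$ for every $B$.

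**Proof of (a) for $p\ge\beta/2$.** Put $\gamma=\beta/p\in(1,2]$. The integral formula for $A_p$ reduces to $\sum\rho(j)$ when $\gamma=2$. Define
$$T_n(t)=\frac{t^{\gamma-1}}N\int h_n1_{\{h_n>t\}}d\mu.$$
We claim that, whether or not $A_p$ is finite,
$$T_n(t)\le\frac{\gamma A_p}{\gamma-1},\qquad T_n(t)\to\frac{\gamma A_p}{\gamma-1}\quad\text{as }n,t\to\infty. \tag{23}$$

For a finite set $B$, rescale $u$ by $t^{1/p}$ and use (1), (5) and monotone convergence. As $t\uparrow\infty$,
$$t^{\gamma-1}\int F(u_0)1_{\{\sum_BF(u_j)>t\}}d\mu\ \uparrow\ \int|u_0|^p1_{\{\sum_B|u_j|^p>1\}}d\mu.$$
Integrating in $y$ shows that the limit equals
$$\frac\gamma{\gamma-1}\int|\theta_0|^p\Big(\sum_{j\in B}|\theta_j|^p\Big)^{\gamma-1}dm.$$
By stationarity, $T_n(t)$ is the average of the prelimit expression over $B=\Lambda_n-i$, $i\in\Lambda_n$. This gives the upper bound in (23). All but $o(N)$ of these sets contain any prescribed finite set, which gives the limit.

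We also have
$$\int h_n(h_n\wedge c)\,d\mu=N\int_0^ct^{1-\gamma}T_n(t)\,dt, \tag{24}$$
where the range $t\le1$ contributes $O(N)$. By (23) and (24), $[h_n]=O(c_n)$ exactly when $A_p<\infty$. Theorem 2 now gives the tightness criterion.

Suppose that $A_p<\infty$. Then $\theta_j\to0$ almost everywhere on $\{\theta_0\ne0\}$, so $\chi(j)\to0$. By Theorem 1(d), $R_n/c_n$ is negligible.

If $\gamma<2$, (23) gives, for $x>0$,
$$c_n^{-1}\int h_n1_{\{h_n>xc_n\}}d\mu\to\frac{\gamma A_p}{\gamma-1}x^{1-\gamma}.$$
Also (24) gives $c_n^{-2}\int h_n^21_{\{h_n\le\delta c_n\}}d\mu\le C\delta^{2-\gamma}$. Hence $L_n/c_n\Rightarrow A_p^{1/\gamma}Z_\gamma$.

If $\gamma=2$, the same tail integral tends to zero, while (24) gives $\int h_n(h_n\wedge c_n)d\mu\sim A_pc_n^2$. Hence $L_n/c_n\Rightarrow\sqrt{A_p}\,Z$.

**Proof of (c).** Suppose that $\sum\rho(j)<\infty$. Section 3 gives
$$\operatorname{Var}S_n\le N\operatorname{Var}f(X_0)\sum_j\rho(j).$$
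Approximating $f$ in $L^2$ by bounded functions extends (b) to all square-integrable $f$.

Conversely, suppose that $S_n/\sqrt N$ is tight for every square-integrable $f$. By (a), $\sum\chi(j)<\infty$. The continuous linear maps $f\mapsto S_n/\sqrt N$ from $L^2$ to $L^0$ are pointwise bounded, so they are equicontinuous by the Banach–Steinhaus theorem. By (b), it follows that $\sigma(f)\le C\|f(X_0)\|_2$ for all $f$ covered there.

Take $f=|x|^p$ with $\beta/4<p<\beta/2$. Then $\|f(X_0)\|_2^2\le C/(\beta-2p)$. By (5) and (7),
$$\sigma^2(f)\ge\frac{\beta F(1)^2}{\beta-2p}\sum_j\int|\theta_0\theta_j|^p(|\theta_0|\wedge|\theta_j|)^{\beta-2p}dm.$$
Let $p\uparrow\beta/2$. Since $F(1)$ stays bounded below, Fatou's lemma gives $\sum\rho(j)<\infty$. $\square$

## 8. Proof of Theorem 4

Put $g_n(x)=n^{d\alpha}\Delta_{1/n}g(x/n)$ and $k_n=g_n/\|g_n\|_\beta$. By scaling, $Nm_p(\mathcal V_n/\mathbb E\mathcal V_n-1)$ has the law of $S_n$ for the field with $\theta_j(s)=k_n(j-s)$. Write $\gamma_0=\beta/q=1+\beta(1-H)$, so that $\gamma_0\ge\gamma>1$.

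**Kernel estimates.** Define the $L^\beta$ function
$$\bar k(x)=(1+\|x\|)^{-d/q}+1_{\{\|x\|\le2\sqrt d\}}\sum_{\epsilon\in\{0,1\}^d}\|x+\epsilon\|^{d\alpha}.$$
Fix a large constant $R$. We have $|\Delta_1g_0|\le C\bar k$, and
$$|g_n(x)-\Delta_1g_0(x)|\le C\,\frac{1+\|x\|}n\,\bar k(x),\qquad\|x\|\le Rn. \tag{25}$$
For $\|x\|\le2\sqrt d$ these bounds are immediate from the definitions and $f_0(s)=1+O(\|s\|)$. For larger $x$, write each rectangular increment as an integral of $\partial^d$. Leibniz's rule gives $|\partial^d((f_0-1)g_0)(s)|\le C\|s\|^{d\alpha-d+1}$ on bounded sets, which yields (25).

The radial majorant gives $\int_{\|x\|>Rn}|g_n|^\beta dx\le CN^{1-\gamma_0}$. Consequently $\|g_n\|_\beta\to\|\Delta_1g_0\|_\beta$ and $k_n\to k$ in $L^\beta$. Moreover,
$$\int_{\|x\|\ge\ell}(|k_n|^\beta+|k|^\beta)\,dx\le C\ell^{d(1-\gamma_0)},\qquad0<\ell\le Rn. \tag{26}$$
Finally, $\chi^{(n)}(j)\le2\int_{\|x\|\ge\|j\|/2}|k_n|^\beta dx$. So $\chi^{(n)}(j)\to0$ uniformly in $n$.

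If $\gamma>2$, then $p<\beta/2$ and $\gamma_0>2$. By (26), Proposition 8 applies with $\bar\chi(j)=C(1+\|j\|)^{d(1-\gamma_0)}$. The variance is positive by (7). From now on assume $\gamma\le2$.

**The total effect of one jump.** Define
$$\Phi(s,y)=\sum_{j\in\mathbb Z^d}F(yk(j-s)),$$
which is periodic in $s$. Define $\bar\Phi$ in the same way from $C\bar k$, with $C$ large. Let $\Pi$ and $\bar\Pi$ be the images of $\mathrm{Leb}|_{[0,1)^d}\otimes\nu$ under $\Phi$ and $\bar\Phi$. Both have finite first moment, because $F\in L^1(\nu)$.

The function $k^0$ is continuous off the origin and homogeneous of degree $-d/q$, and $k(x)=k^0(x)+O(\|x\|^{-d/q-1})$ at infinity. Counting lattice points gives
$$\#\{j:|k(j-s)|>t\}\sim vt^{-q},\qquad t\downarrow0.$$
So the decreasing rearrangement of $(|k(j-s)|)_j$ satisfies $k_l^*\sim(v/l)^{1/q}$. For almost every $s$, as $|y|\to\infty$,
$$\Phi(s,y)\sim\begin{cases}|y|^q\int F(k^0(x))\,dx,&p<q,\\ pv\,|y|^p\log|y|,&p=q,\\ |y|^p\sum_j|k(j-s)|^p,&p>q.\end{cases} \tag{27}$$
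The first line is a Riemann sum for $v|y|^q\int_0^\infty F(t^{-1/q})dt$, which is finite because $p<q<2$. In the second line, the terms with $l\le\varepsilon|y|^p$ give a harmonic sum, and the others give $O_\varepsilon(|y|^p)$. The third line follows from (5) by monotone convergence.

To integrate over $s$, put $B(s)=\max_j\bar k(j-s)$, which belongs to $L^\beta([0,1)^d)$. On the unit cube,
$$\Phi(s,y)\le\bar\Phi(s,y)\le\Phi_0(CB(s)y),\qquad\Phi_0(y):=\sum_jF\big(y(1+\|j\|)^{-d/q}\big).$$
The function $\Phi_0$ has the order of growth shown in (27), and
$$\nu(\bar\Phi(s,\cdot)>x)\le CB(s)^\beta\,\nu(\Phi_0>x).$$
Inverting (27) and using dominated convergence, we get
$$\Pi(x,\infty)\sim ax^{-\gamma}(\log x)^{\gamma1_{\{p=q\}}},\qquad\bar\Pi(x,\infty)=O(\Pi(x,\infty)). \tag{28}$$

Let $\tilde h_n=\Phi\,1_{\{s\in[0,n)^d\}}$. Then $I(\tilde h_n)$ is centred infinitely divisible with Lévy measure $N\Pi$.

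If $\gamma<2$, then $N\Pi(c_nx,\infty)\to x^{-\gamma}$. If $\gamma=2$, then $\int_0^xt^2\Pi(dt)$ is asymptotic to $2a\log x$ for $p\ne q$ and to $\frac{2a}3\log^3x$ for $p=q$. So in this case $Nc_n^{-2}\int_0^{c_n}t^2\Pi(dt)\to1$. In both cases, Karamata's theorem and the Lévy–Khintchine formula give
$$I(\tilde h_n)/c_n\Rightarrow Z_\gamma.$$

Likewise $N\int x(x\wedge c_n)\bar\Pi(dx)=O(c_n^2)$. Thus, if $W_n$ is a union of unit cells,
$$[\bar\Phi1_{\{s\in W_n\}}]=\begin{cases}O(c_n)&\text{if }W_n\text{ has }O(N)\text{ cells},\\ o(c_n)&\text{if }W_n\text{ has }o(N)\text{ cells}.\end{cases} \tag{29}$$

**Comparison with $h_n$.** Take $\ell_n=n^\lambda$ with $1/\gamma_0<\lambda<1$. Delete from $h_n$ and $\tilde h_n$ all terms with $\|j-s\|>\ell_n$. By (26), the deleted terms have $L^1(\mu)$ norm
$$O(N^{1-\lambda(\gamma_0-1)})=o(N^{1/\gamma_0})=o(c_n).$$

For the remaining terms, (25) gives $|k_n-k|=o(1)\bar k$ uniformly. Subadditivity of $\sqrt F$ and (5) show that
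$$|F(x)-F(x')|\le2\varepsilon^{p/2}F(z)\quad\text{if }|x|,|x'|\le z,\ \ |x-x'|\le\varepsilon z,\ \ \varepsilon\le1.$$
So away from the $o(N)$ cells within distance $\ell_n+1$ of the boundary of $[0,n]^d$, the truncated functions differ by at most $o(1)\bar\Phi1_{\{s\in[0,n)^d\}}$. On those cells they differ by at most $2\bar\Phi$.

By (2) and (29), $\mathbb E|L_n-I(\tilde h_n)|=o(c_n)$ and $[h_n]=O(c_n)$. Theorem 1(d), with $b_n=Cc_n$, gives $\mathbb E|R_n|=o(c_n)$. $\square$

We now apply this to the ratio estimator proposed in [BPP]. We use the same index set in numerator and denominator, which avoids a bias of order $1/n$.

**Corollary 9.** Let $f_0\equiv1$ and $p<\beta/2$. With both sums over $i\in\{0,\dots,n-2\}^d$, put
$$\hat H_n=\frac1{dp\log2}\log\frac{\sum|\Delta_{2/n}\mathcal X(i/n)|^p}{\sum|\Delta_{1/n}\mathcal X(i/n)|^p}.$$
If $\beta(1-H)>1$, then $\sqrt N(\hat H_n-H)$ converges to a centred normal law. Otherwise, with $\gamma=1+\beta(1-H)$ and $c_n$ as in Theorem 4,
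$$\frac N{c_n}(\hat H_n-H)\Rightarrow\frac{2^{dq(1-H)}-1}{dp\,m_p\log2}\,Z_\gamma.$$

*Proof.* The normalized kernel of the numerator is $k'=2^{-dH}\Delta_2g_0/\|\Delta_1g_0\|_\beta$. Its leading term at infinity is $2^{d(1-H)}k^0$, and the preceding proof applies to it. Let $S'$ and $S$ be the centred sums for $k'$ and $k$. Taylor expansion gives
$$Nm_p\,dp\log2\;(\hat H_n-H)=S'-S+o_{\mathbb P}(c_n).$$

If $\beta(1-H)>1$, apply Proposition 8 to the pair of fields. Their cross coefficients obey the same tail bound as $\chi$.

Otherwise $p<\beta/2\le q$. Put $\lambda=2^{dq(1-H)}$. By (27), $\Phi'/\Phi\to\lambda$ as $|y|\to\infty$. The domination used for (28) shows that $|\Phi'-\lambda\Phi|$ has tail $o(\Pi(x,\infty))$. Hence $[\tilde h_n'-\lambda\tilde h_n]=o(c_n)$, and so $S'=\lambda S+o_{\mathbb P}(c_n)$. $\square$

## 9. Two examples

Let $p<\beta/2$, so that $F\in L^2(\nu)$. If the $\theta_j$ are indicators, then $h_n(s,y)=F(y)\ell_n(s)$, where $\ell_n=\sum_{j\in\Lambda_n}\theta_j$.

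**A conservative flow with a Gaussian limit.** Take $d=1$ and a null recurrent Markov chain with $P_0(\omega_j=0)\sim cj^{-a}$, $0<a<1$. Following [RS], let $m$ be its invariant path measure, normalized by $m(\omega_0=0)=1$, and let $\theta_j=1_{\{\omega_j=0\}}$.

Then $\chi(j)\to0$. The Markov property gives $\int\ell_n^2dm\sim c'n^{2-a}$ and $\int\ell_n^3dm=O(n^{3-2a})$. Thus, for every $\delta>0$,
$$\int\ell_n^21_{\{\ell_n>\delta n^{1-a/2}\}}dm=o(n^{2-a}).$$
Dominated convergence in $y$ gives Lindeberg's condition for $L_n$. By Theorem 1(d), $S_n/n^{1-a/2}$ converges to a nondegenerate normal law.

**A limit that is neither Gaussian nor stable.** This example is modelled on the intermediate regime for random grains [KLNS]. Take $d=3$ and $E=\mathbb R^2\times\mathbb Z\times[1,\infty)$, with $m=dx\otimes\mathrm{counting}\otimes r^{-4}dr$. Put
$$\theta_j(x,z,r)=1\{(j_1,j_2)\in x+[0,r]^2,\ j_3=z\}.$$
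Then $\int\theta_jdm=1$ and $\chi(j)\to0$.

Rescale $(x,r)$ by $n$ and sum over the $n$ layers meeting $\Lambda_n$. The intensity becomes $dx\,r^{-4}dr$ on $\{r\ge1/n\}$. The function $\ell_n/n^2$ converges to the area $A(x,r)$ of $[0,1]^2\cap(x+[0,r]^2)$. It is dominated by $(2r\wedge1)^21_{\{x\in[-r,1]^2\}}$, which is square integrable for $dx\,r^{-4}dr$ on $\mathbb R^2\times(0,\infty)$.

By dominated convergence and Theorem 1(d), $S_n/n^2$ converges to the compensated Poisson integral of $F(y)A(x,r)$ with intensity $dx\,r^{-4}dr\,\nu(dy)$. This law has finite variance and nonzero Lévy measure, so it is neither Gaussian nor stable.
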